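\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\bf Boundary Harnack inequality and a priori estimates for quasilinear equations by a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^2$ domain with $0\in\partial\Omega$, and let $p>1$. Write $\rho(x)=\dist(x,\partial\Omega)$ and $\Delta_pu=\mathrm{div}(|Du|^{p-2}Du)$. This note concerns the nonnegative solutions of
\begin{equation}\label{eq}
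-\Delta_pu-d(x)u^{p-1}=0\quad\text{in }\Omega,
\end{equation}
where $d$ is measurable and
\begin{equation}\label{pot}
|d(x)|\le C_0|x|^{-p}\quad\text{a.e. in }\Omega.
\end{equation}
There is no restriction on the sign of $d$ or on the size of $C_0$. Inside $\Omega$, such solutions obey the Harnack inequality of Serrin \cite{Se} and Trudinger \cite{Tr}. Their behaviour at the boundary is described by the main theorem of Bidaut-V\'eron, Borghol and V\'eron \cite[Theorems 2.7 and 2.8]{BBV}: {\it Fix $A\in\Omega$. There exist $\alpha>0$, depending only on $N$, $p$ and $C_0$, and $C>0$, depending also on $\Omega$ and $\rho(A)$, such that every nonnegative solution of \eqref{eq} which vanishes continuously on $\partial\Omega\setminus\{0\}$ satisfies
\begin{equation}\label{unif}
\frac{u(x)}{\rho(x)}\le C\,\frac{u(y)}{\rho(y)}\qquad\text{for all }x,y\in\Omega\text{ with }|y|/2\le|x|\le2|y|,
\end{equation}
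and}
\begin{equation}\label{apriori}
C^{-1}\rho(x)|x|^{\alpha-1}u(A)\le u(x)\le C\rho(x)|x|^{-\alpha-1}u(A)\qquad\text{for all }x\in\Omega.
\end{equation}
We give a simpler proof of this theorem, including its local form and the boundary Harnack inequalities that accompany it.

The difficulty lies in showing that a solution which vanishes on a piece of the boundary is comparable there with $\rho$. For a solution normalized at an interior point, the Harnack inequality gives only
\begin{equation}\label{crude}
C^{-1}\rho^{\beta}\le u\le C\rho^{-\beta}
\end{equation}
with a large $\beta$. In \cite{BBV} this is first improved to the Carleson estimate $u\le C$, by means of boundary H\"older continuity and the iteration of Caffarelli, Fabes, Mortola and Salsa \cite{CFMS} and Bauman \cite{Ba}. The bound $u\le C\rho$ is then obtained from an eigenfunction of an annulus and the D\'iaz--Sa\'a inequality, and the lower bound from a separate exponential barrier. For $d=0$, linear decay was also proved by Aikawa, Kilpel\"ainen, Shanmugalingam and Zhong \cite{AKSZ}, with barriers on tangent balls.

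The shortest proof of the Carleson estimate known to us is the one written for linear equations by De Silva and Savin \cite[Section 2, Step 2]{DS}. They extend $u$ by zero to a subsolution, integrate a small power of \eqref{crude}, and apply the local $L^q$--$L^\infty$ estimate with small $q$. After this, the upper and lower barrier arguments still have to be carried out. Recently Hara \cite{Ha} proved the boundary Harnack principle for the $p$-Laplacian, also with potentials, in the much wider class of uniform domains. His proof is an iteration of De Giorgi type, and it compares two solutions with each other rather than with $\rho$.

Our observation is that in a $C^2$ domain the Carleson step can be left out. After a dilation around a boundary point $Q$, put $\delta(x)=1-|x-Q|^2$ and consider
\begin{equation}\label{idea}
\phi_\pm=(\rho\mp\rho^{3/2})\,\delta^{\mp k}\qquad\text{in }G=\{x\in\Omega:\sqrt{\rho(x)}<\eps\,\delta(x)\}.
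\end{equation}
The region $G$ is a thin lens which closes in a cusp along $\partial\Omega$. One computation shows that $\phi_+$ is a supersolution and $\phi_-$ a subsolution in $G$, for any $k$, provided $\eps$ is small. On $\partial G\cap\Omega$ we have $\rho=\eps^2\delta^2$. Hence, for large $k$, the rough estimate \eqref{crude} already places $u$ between multiples of $\phi_-$ and $\phi_+$ on $\partial G$, and comparison gives both linear bounds. The interior Harnack inequality is the only result on elliptic equations that we quote. We need no boundary regularity theory, no extension across $\partial\Omega$, and no comparison principle for operators with a potential.

The ingredients of \eqref{idea} have classical antecedents. Correcting the distance by a higher power of itself is usual in proofs of the Hopf--Oleinik lemma (see \cite{Sa} for the history), and localizing by a power of a cut-off function is standard. Cusp-shaped regions serve to absorb a majorant which blows up along a line in several proofs of Levinson's $\log\log$ theorem; see \cite{Ra} and the discussion in \cite{Lo}. We have not found the barrier \eqref{idea} in the literature on the boundary Harnack principle. The further results of \cite{BBV} on Lipschitz domains, and on existence and proportionality of singular solutions, are not considered here.

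The plan of Section 2 is: 2.1 Interior estimates. 2.2 Estimates near a regular boundary point. 2.3 Estimates of singular solutions.

\section{The boundary Harnack principle}

For an open set $U\subset\R^N$, let $\CS(U)$ be the set of nonnegative functions $u\in W^{1,p}_{loc}(\Omega\cap U)\cap C(\overline\Omega\cap U)$ which vanish on $\partial\Omega\cap U$ and satisfy
\[
\int|Du|^{p-2}Du\cdot D\zeta\,dx=\int d\,u^{p-1}\zeta\,dx\qquad\text{for all }\zeta\in C_c^\infty(\Omega\cap U).
\]
Balls are open, and $B_r=B_r(0)$. The origin and assumption \eqref{pot} play no role until Section 2.3.

Let $n_P$ be the inner unit normal at $P\in\partial\Omega$. Fix $R_0>0$ such that, for every $P$, the ball $B_{R_0}(P+R_0n_P)$ lies in $\Omega$ and the ball $B_{R_0}(P-R_0n_P)$ lies outside $\overline\Omega$. Then $\rho(P+tn_P)=t$ for $0\le t\le R_0$. Every point $z$ with $\dist(z,\overline\Omega)<R_0$ has a unique nearest point $\pi(z)\in\overline\Omega$, and so $\pi$ is continuous. In $\{x\in\Omega:\rho(x)<R_0\}$ the function $\rho$ is $C^2$, with $|D\rho|=1$ and $|D^2\rho|\le(R_0-\rho)^{-1}$ in operator norm \cite[Section 14.6]{GT}. Finally, inner and outer balls are disjoint, so $|P-Q\pm R_0(n_P+n_Q)|\ge2R_0$ for $P,Q\in\partial\Omega$. Adding the squares of these two inequalities gives
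\begin{equation}\label{normal}
|n_P-n_Q|\le|P-Q|/R_0 .
\end{equation}

\subsection{Interior estimates}

We use the interior Harnack inequality (\cite[Theorems 5, 6 and 9]{Se}, \cite[Theorem 1.1]{Tr}) in the following form.

\medskip
\noindent(H) {\it For each $K\ge0$ there is $H=H(N,p,K)\ge2$ with this property. If $u\ge0$ is a continuous weak solution of \eqref{eq} in $B_r(z)$ and $r^p|d|\le K$ there, then $u(x)\le Hu(y)$ for all $x,y\in\overline B_{r/2}(z)$.}

\medskip
We also use the elementary comparison principle for $\Delta_p$.

\medskip
\noindent(C) {\it Let $O$ be a bounded open set and $v_1,v_2\in W^{1,p}_{loc}(O)\cap C(O)$. If $-\Delta_pv_1\le-\Delta_pv_2$ weakly in $O$ and $\limsup(v_1-v_2)\le0$ at each point of $\partial O$, then $v_1\le v_2$ in $O$.}

\medskip
\noindent Indeed, for $\eta>0$ the function $\zeta=(v_1-v_2-\eta)_+$ has compact support in $O$ and is an admissible test function. The strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives $D\zeta=0$, hence $\zeta=0$.

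The three lemmas below are stated in a normalized situation, which will later be reached by dilation:
\begin{equation}\label{norm}
Q\in\partial\Omega,\qquad R_0\ge20,\qquad|d|\le1\ \text{ in }\Omega\cap B_{20}(Q),\qquad u\in\CS(B_{20}(Q)).
\end{equation}
We put $A_Q=Q+8n_Q$. The first lemma is the usual Harnack chain estimate.

\begin{lemma}\label{chain}
Assume \eqref{norm}. There exist $\beta,c_1>0$, depending only on $N$ and $p$, such that
\begin{equation}\label{rough}
c_1^{-1}\rho^{\beta}\,u(A_Q)\le u\le c_1\rho^{-\beta}\,u(A_Q)\qquad\text{in }\Omega\cap B_1(Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $H=H(N,p,8^p)$. Write $x\in\Omega\cap B_1(Q)$ as $P+tn_P$, with $t=\rho(x)<1$ and $|P-Q|<2$. For $0<s\le8$ the ball $B_s(P+sn_P)$ lies in $\Omega\cap B_{20}(Q)$. By (H), $u$ varies by a factor at most $H$ on the normal at $P$ between the heights $s/2$ and $s$. By \eqref{normal}, $|P+8n_P-A_Q|<4$, so (H) in $B_8(A_Q)$ compares $u(P+8n_P)$ with $u(A_Q)$. Thus we pass from $x$ to $A_Q$ in at most $5+\log_2(1/t)$ steps. Take $c_1=H^5$ and $\beta=\log_2H$.
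\end{proof}

\subsection{Estimates near a regular boundary point}

Set $k=2\beta+2$ and $\delta(x)=1-|x-Q|^2$, and define $G$ and $\phi_\pm$ by \eqref{idea}. Note that $G\subset B_1(Q)$.

\begin{lemma}\label{barrier}
Let $R_0\ge20$. There exists $\eps\in(0,1/2]$, depending only on $N$ and $p$, such that
\begin{equation}\label{bar}
-\Delta_p\phi_+\ge(\delta^{-k})^{p-1}\qquad\text{and}\qquad-\Delta_p\phi_-\le-(\delta^{k})^{p-1}\qquad\text{in }G,
\end{equation}
both pointwise and weakly.
\end{lemma}

\begin{proof}
For $\sigma=\pm1$ write $\phi=\phi_\pm=f(\rho)g$, where $f(t)=t-\sigma t^{3/2}$ and $g=\delta^{-\sigma k}$. The constants in $O(\cdot)$ depend only on $N$, $p$ and $k$. In $G$ we have $0<\delta\le1$, $\rho<\eps^2\delta^2$ and $|D^2\rho|\le1$. Moreover
\[
f(\rho)=O(\eps^2\delta^2),\qquad f'(\rho)=1+O(\eps),\qquad\frac{Dg}{g}=O(\delta^{-1}),\qquad\frac{D^2g}{g}=O(\delta^{-2}).
\]
Therefore
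\begin{align*}
\frac{D\phi}{g}&=f'D\rho+f\,\frac{Dg}{g}=D\rho+O(\eps),\\
\frac{D^2\phi}{g}&=f''D\rho\otimes D\rho+f'\Big(D^2\rho+D\rho\otimes\frac{Dg}{g}+\frac{Dg}{g}\otimes D\rho\Big)+f\,\frac{D^2g}{g}\\
&=f''D\rho\otimes D\rho+O(\delta^{-1})=\rho^{-1/2}\Big(-\tfrac34\sigma\,D\rho\otimes D\rho+O(\eps)\Big),
\end{align*}
where the last equality uses $\delta^{-1}<\eps\rho^{-1/2}$. For small $\eps$ the gradient of $\phi$ does not vanish, so $|D\phi|^{p-2}D\phi$ is $C^1$ in $G$. Since $|D\rho|=1$,
\[
-\sigma\Delta_p\phi=-\sigma|D\phi|^{p-2}\Big(\Delta\phi+(p-2)\frac{D^2\phi\,D\phi\cdot D\phi}{|D\phi|^2}\Big)
=g^{p-1}\rho^{-1/2}\Big(\tfrac34(p-1)+O(\eps)\Big).
\]
As $\rho^{-1/2}>1/\eps$, the right-hand side is at least $g^{p-1}$ when $\eps$ is small enough.
\end{proof}

We fix this $\eps$ and compare $u$ with the barriers.

\begin{lemma}\label{twoside}
Assume \eqref{norm}. There exists $c_2>0$, depending only on $N$ and $p$, such that
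\begin{equation}\label{linear}
c_2^{-1}\delta^{k}\,u(A_Q)\le\frac u\rho\le c_2\,\delta^{-k}\,u(A_Q)\qquad\text{in }\Omega\cap B_1(Q).
\end{equation}
\end{lemma}

\begin{proof}
If $u(A_Q)=0$ the claim follows from \eqref{rough}, so assume $u(A_Q)=1$. Let $c_2=2c_1\eps^{-k}$.

\smallskip
\noindent{\it Step 1: Outside $G$ and on its boundary.} In $(\Omega\cap B_1(Q))\setminus G$ we have $\rho^{\beta+1}\ge\eps^k\delta^k$ and $\rho<1$. Hence \eqref{rough} gives
\begin{equation}\label{outside}
\frac{2}{c_2}\,\rho\,\delta^{k}\le u\le\frac{c_2}{2}\,\rho\,\delta^{-k},
\end{equation}
which proves \eqref{linear} there. The set $\overline G\cap\Omega$ lies in $B_1(Q)$, and on it
\begin{equation}\label{size}
\rho\le\tfrac14,\qquad\tfrac12\rho\,\delta^{-k}\le\phi_+\le\rho\,\delta^{-k},\qquad\rho\,\delta^{k}\le\phi_-\le2\rho\,\delta^{k}.
\end{equation}
By \eqref{outside} and \eqref{size}, $\phi_-/c_2\le u\le c_2\phi_+$ on $\partial G\cap\Omega$. At the points of $\partial G\cap\partial\Omega$, including those where $\delta=0$, both $u$ and $\phi_-$ tend to $0$, while $\phi_+>0$ in $G$. So at every point of $\partial G$,
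\begin{equation}\label{bdry}
\limsup\,(u-c_2\phi_+)\le0\qquad\text{and}\qquad\limsup\,(\phi_-/c_2-u)\le0.
\end{equation}

\noindent{\it Step 2: The upper bound in $G$.} Let $\lambda=\max\{c_2,\sup_Gu\delta^k\}$, which is finite because $u$ is continuous on $\overline G$. By \eqref{bar},
\[
-\Delta_pu\le u^{p-1}\le(\lambda\delta^{-k})^{p-1}\le-\Delta_p(\lambda\phi_+)\qquad\text{in }G.
\]
By \eqref{bdry} and (C), $u\le\lambda\phi_+\le\lambda\rho\,\delta^{-k}$ in $G$. In particular $\sup_Gu\delta^k\le\lambda/4$, and therefore $\lambda=c_2$.

\smallskip
\noindent{\it Step 3: The lower bound in $G$.} In the open set $G'=\{x\in G:u<\phi_-/c_2\}$ we have $u\le\delta^k/c_2$ by \eqref{size}. By \eqref{bar},
\[
-\Delta_p(\phi_-/c_2)\le-(\delta^k/c_2)^{p-1}\le-u^{p-1}\le-\Delta_pu\qquad\text{in }G'.
\]
On $\partial G'\cap G$ we have $u=\phi_-/c_2$, and on the rest of $\partial G'$ we have \eqref{bdry}. By (C), $G'$ is empty. Thus $u\ge\phi_-/c_2\ge\rho\,\delta^k/c_2$ in $G$.
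\end{proof}

It follows that $u/\rho$ satisfies a Harnack inequality in all small balls, whether or not they meet $\partial\Omega$. The rest of the proof consists of covering arguments.

\begin{theorem}\label{connected}
Let $0<r\le R_0$, let $E\subset\overline\Omega$ be connected with $\diam E\le Lr$, and let $U=\{z:\dist(z,E)<r\}$. Assume $r^p|d|\le K$ in $\Omega\cap U$. There exists $c_3=c_3(N,p,K,L)$ such that every $u\in\CS(U)$ satisfies
\begin{equation}\label{quot}
\frac{u(x)}{\rho(x)}\le c_3\,\frac{u(y)}{\rho(y)}\qquad\text{for all }x,y\in E\cap\Omega.
\end{equation}
\end{theorem}

\begin{proof}
Let $s=r/(21(1+K))$, so that $s^p|d|\le1$ in $\Omega\cap U$ and $R_0/s\ge20$. We claim that for $z\in E$ the quotient $u/\rho$ varies in $\Omega\cap B_{s/8}(z)$ by a factor bounded in terms of $N$ and $p$.

If $\rho(z)>s/4$, apply (H) in $B_{s/4}(z)$ and note that $\rho$ varies by a factor at most $3$ in $B_{s/8}(z)$. If $\rho(z)\le s/4$, let $Q$ be the boundary point nearest to $z$. Then $B_{s/8}(z)\subset B_{s/2}(Q)$ and $B_{20s}(Q)\subset U$. The dilation $x\mapsto x/s$ multiplies the potential by $s^p$ and leads to \eqref{norm}. Since $\delta\ge3/4$ in the ball of radius $1/2$, the claim follows from Lemma \ref{twoside}.

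Now take a maximal family of points $z_i\in E$ at mutual distances at least $s/8$. It has at most $(1+16Lr/s)^N$ members, and the balls $B_{s/8}(z_i)$ cover $E$. Since $E$ is connected, $x$ and $y$ are linked by a chain of distinct balls of this family in which consecutive balls share a point of $E$. Being open, they also share a point of $\Omega$. Applying the claim along the chain gives \eqref{quot}.
\end{proof}

\subsection{Estimates of singular solutions}

From here on $0\in\partial\Omega$ and $d$ satisfies \eqref{pot}. We write $n=n_0$, $\ell=\diam\Omega$ and
\[
w(x)=\frac{|x|\,u(x)}{\rho(x)}.
\]
We can now prove the main theorem, in a form which contains both \eqref{unif} and \eqref{apriori}.

\begin{theorem}\label{main}
There exist $\alpha,c_4>0$, depending only on $N$, $p$ and $C_0$, with the following properties.

{\rm(i)} If $u\in\CS(B_{2R_0}\setminus\{0\})$, then for all $x,y\in\Omega\cap\overline B_{R_0}$,
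\begin{equation}\label{twopoint}
w(x)\le c_4\max\Big\{\frac{|x|}{|y|},\frac{|y|}{|x|}\Big\}^{\alpha}w(y).
\end{equation}

{\rm(ii)} If $u\in\CS(\R^N\setminus\{0\})$, then \eqref{twopoint} holds for all $x,y\in\Omega$, with $c_4$ replaced by a constant $c_5=c_5(N,p,C_0,\ell/R_0)$. In particular $u$ satisfies \eqref{unif} and \eqref{apriori}.
\end{theorem}

\begin{proof}
{\it Step 1: Estimate on spheres.} For $0<s\le R_0$ consider the spherical cap
\[
\Gamma_s=\{z:|z|=s,\ 2R_0\,z\cdot n\ge-s^2\}=\partial B_s\setminus B_{R_0}(-R_0n).
\]
It is connected and contains $\Omega\cap\partial B_s$. For $z\in\Gamma_s$ we have
\[
|z-R_0n|^2\le R_0^2+2s^2\le(R_0+3s/4)^2,
\]
so $\dist(z,\overline\Omega)\le3s/4$. Hence $E_s=\pi(\Gamma_s)$ is a connected subset of $\overline\Omega\cap\{s/4\le|z|\le7s/4\}$ which contains $\Omega\cap\partial B_s$. Apply Theorem \ref{connected} to $E_s$ with $r=s/8$, $K=C_0$ and $L=28$. Since $w(sn)=u(sn)$, we obtain
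\begin{equation}\label{sphere}
c_3^{-1}u(sn)\le w(x)\le c_3\,u(sn)\qquad\text{for }x\in\Omega,\ |x|=s.
\end{equation}

\noindent{\it Step 2: Estimate along the normal.} Let $H=H(N,p,C_0)$ and $\alpha=\ln H/\ln(4/3)$. By (H) in $B_{s/2}(sn)$, $u$ varies by a factor at most $H$ on the segment from $3sn/4$ to $sn$. Consequently
\[
H^{-1}(t/s)^{\alpha}u(sn)\le u(tn)\le H(s/t)^{\alpha}u(sn)\qquad\text{for }0<t\le s\le R_0.
\]
Together with \eqref{sphere}, this proves (i) with $c_4=c_3^2H$.

\smallskip
\noindent{\it Step 3: Estimate away from the origin.} The set $E=E_{R_0}\cup(\Omega\setminus B_{R_0})$ is connected. Indeed, a path in $\Omega$ from a point of $\Omega\setminus B_{R_0}$ to $R_0n$ stays in $E$ until it first meets $\partial B_{R_0}$, and it does so at a point of $E_{R_0}$. Apply Theorem \ref{connected} to $E$ with $r=R_0/8$, $K=C_0$ and $L=8\ell/R_0$. For $x\in\Omega$ with $R_0\le|x|\le\ell$, we find that $w(x)$ and $w(R_0n)$ differ by a factor bounded in terms of $N$, $p$, $C_0$ and $\ell/R_0$. Replacing by $R_0n$ each of the points $x,y$ that lies outside $B_{R_0}$ does not increase the maximum in \eqref{twopoint}. So (i) gives \eqref{twopoint} in all of $\Omega$, with a constant $c_5$.

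Inequality \eqref{unif} follows with $C=2^{\alpha+1}c_5$. For \eqref{apriori}, apply \eqref{twopoint} to the pairs $(x,A)$ and $(A,x)$. Since $\rho(A)\le|A|\le\ell$ and $|x|\le\ell$,
\[
\max\Big\{\frac{|x|}{|A|},\frac{|A|}{|x|}\Big\}\le\frac{\ell^2}{\rho(A)|x|}\qquad\text{and}\qquad u(A)\le w(A)\le\frac{\ell}{\rho(A)}\,u(A).
\]
This gives \eqref{apriori} with $C=c_5\,\ell^{2\alpha+1}\rho(A)^{-\alpha-1}$.
\end{proof}

\begin{remark}
If $\rho(A)\ge R_0$, as in \cite[Theorem 2.7]{BBV}, the constant in \eqref{apriori} depends only on $N$, $p$, $C_0$, $R_0$ and $\ell$. The diameter is not listed in that statement, but it enters its proof. It cannot be dispensed with, because the Poisson kernel of a long tube, with pole at one end, decays exponentially along the tube.
\end{remark}

\begin{remark}
Since $u\le w$, part (i) gives $u(x)\le2^\alpha c_4\,u(rn)$ for $x\in\Omega$ with $r/2\le|x|\le2r\le R_0$. This is \cite[Theorem 2.9]{BBV}.
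\end{remark}

The boundary Harnack inequalities for two solutions \cite[Theorems 2.10 and 2.11]{BBV} follow as well.

\begin{corollary}\label{bhi}
There exists $c_6=c_6(N,p,C_0)$ such that
\begin{equation}\label{cross}
u_1(x)\,u_2(y)\le c_6\,u_1(y)\,u_2(x)
\end{equation}
in each of the following cases:

{\rm(i)} $Q\in\partial\Omega$, $0<2r\le\min\{R_0,|Q|\}$, $u_1,u_2\in\CS(B_{2r}(Q))$ and $x,y\in\Omega\cap B_r(Q)$;

{\rm(ii)} $0<r\le R_0$, $u_1,u_2\in\CS(B_{2R_0}\setminus\{0\})$ and $x,y\in\Omega\cap(\overline B_r\setminus B_{r/2})$.
\end{corollary}

\begin{proof}
(i) Let $E=\overline\Omega\cap B_r(Q)$. If $\xi\in E$ and $z$ lies on the segment $[Q,\xi]$, then $|\pi(z)-Q|\le|\xi-z|+|z-Q|<r$. So $\pi([Q,\xi])$ joins $Q$ to $\xi$ in $E$, and $E$ is connected. Theorem \ref{connected} applies with $r/2$ in place of $r$, $K=C_0$ and $L=4$. Write \eqref{quot} for $u_1$ at $(x,y)$ and for $u_2$ at $(y,x)$, and multiply.

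(ii) Do the same with \eqref{twopoint}.
\end{proof}

Lastly we recover the equivalence of positive solutions \cite[Theorem 2.13]{BBV}.

\begin{corollary}
Assume that, for all small $s>0$, two functions of $\CS(\R^N\setminus\{0\})$ which are ordered on $\Omega\cap\partial B_s$ are ordered in the same way in $\Omega\setminus B_s$. Then any two positive $u,v\in\CS(\R^N\setminus\{0\})$ satisfy $\sup_\Omega(v/u)\le c_6\inf_\Omega(v/u)$.
\end{corollary}

\begin{proof}
Given $x,y\in\Omega$, take a small $s<\min\{|x|,|y|,R_0\}$ and let $m$ be the infimum of $v/u$ on $\Omega\cap\partial B_s$. By Corollary \ref{bhi}(ii), $mu\le v\le c_6mu$ on this set. By assumption the same holds at $x$ and at $y$, so $v(x)/u(x)\le c_6m\le c_6\,v(y)/u(y)$.
\end{proof}

\end{document}
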